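\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Trotter-Error-Free Tapered Quantum Phase Estimation with Optimal Variance Scaling for Minimum Eigenvalue Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the Trotterized time evolution in tapered Quantum Phase Estimation (tQPE) by a quantum walk that has no Trotter error at any step size. The walk is built from any unbiased measurement of the energy, such as sampling commuting fragments or measuring in random Pauli bases. Its cost is set by the standard deviation $\sigma$ of that measurement on low-energy states, which can be far below the norm of the Hamiltonian.
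We prove that i) the fixed vectors of the walk correspond exactly to eigenstates, and its small eigenphases obey a variational bound that excludes non-physical estimates, ii) with initial state overlap $\chi$ and no spectral gap, the minimum eigenvalue can be computed to precision $\epsilon$ with $O((\sigma/\epsilon+\mathrm{polylog})/\sqrt\chi)$ queries, iii) for every instance with a non-degenerate ground state, the black-box cost at confidence $1-\delta$ is $(c_\delta+o(1))\sigma/\epsilon$ as $\epsilon\to0$, where $c_\delta$ is a prolate spheroidal constant, and tQPE attains it.
On the fully connected $n$-qubit Heisenberg spin glass, whose norm is of order $n^{3/2}$, we need $O(n/\epsilon)$ steps at constant overlap, against $O(n^2/\epsilon)$ for Pauli qubitization and $O(n^{1+2/p}/\epsilon^{1+1/p})$ for order-$p$ Trotterization.
\end{abstract}

\maketitle

\section{Introduction}

Computing the minimum eigenvalue $E_0$ of a quantum Hamiltonian $H$ is a central use of quantum phase estimation (QPE)~\cite{Kitaev,Abrams}. Tapered QPE (tQPE) prepares the phase register in a Discrete Prolate Spheroidal Sequence (DPSS), which makes distant readings (``ringing'') exponentially unlikely~\cite{Patel}. That guarantee concerns exact powers of one unitary. Pelofske and Eidenbenz~\cite{PE} simulated tQPE circuits in which each controlled evolution is Trotterized. They observed that Trotter error brings the ringing back, produces estimates below $E_0$, and must be reduced further as phase qubits are added. Only beyond some Trotter cost does the probability of a correct reading settle at the ground-state overlap $\chi$.

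The known remedies each have a price. Order-$p$ product formulas need $O(\epsilon^{-1-1/p})$ steps for precision $\epsilon$~\cite{Childs}, and extrapolation or high order brings the exponent close to $1$~\cite{Rendon,Mazumder}. Qubitization has no Trotter error, but its cost is proportional to a block-encoding normalization $\lambda\ge\|H\|$~\cite{LowChuang,Babbush}. In terms of $\lambda$, the optimal cost was recently shown to be $\Theta(\lambda/(\epsilon\sqrt\chi))$~\cite{JW,MdW,SdW}. For a sum of squares, spectral amplification lowers $\lambda$ to about $\sqrt{\lambda E_0}$~\cite{King}.

In this study we remove Trotter error and replace the normalization by a standard deviation. Take any measurement whose mean is the energy, and let $\sigma$ be the standard deviation of one shot on low-energy states. Averaging shots on the ground state would take about $\sigma^2/\epsilon^2$ of them. We turn the measurement into a quantum walk on which phase estimation takes about $\sigma/\epsilon$ steps. The three error sources of Ref.~\cite{PE} then behave as follows:
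\begin{enumerate}
\item \emph{Trotter error} is absent at every step size (Theorem~\ref{thm:exact}).
\item \emph{Initial state overlap} costs the optimal factor $1/\sqrt\chi$, with no assumption on the spectral gap (Theorem~\ref{thm:gapless}).
\item \emph{Digitization error} $\epsilon$ costs asymptotically $c_\delta\sigma/\epsilon$ queries, and this constant cannot be improved on any instance with a non-degenerate ground state (Theorem~\ref{thm:sharp}).
\end{enumerate}
Qubitization and spectral amplification correspond to two particular measurements, and we recover their costs as special cases. Other measurements do polynomially better, including on the model of Ref.~\cite{PE}.

The closest earlier work is the mean estimation algorithm of Kothari and O'Donnell~\cite{KO}. Our walk is theirs when $H$ is a $1\times1$ matrix. Applying their algorithm directly to an energy measurement would take about $\sigma/\epsilon$ ground-state preparations. Here the walk acts on the whole system, and it never reflects about the ground state. That a product of Cayley transforms can have exact stationary states goes back to Peaceman and Rachford~\cite{PR}. Cayley transforms also appear in recent algorithms based on transducers~\cite{BJY}, whose costs are given by block-encoding normalizations~\cite{Chen,An,Low} or by column norms of sparse matrices~\cite{Berry,LiWang}. To our knowledge, the variance scaling of eigenvalue computation and its matching lower bound are new.

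\section{Methods}

We first fix the access model and notation. An \emph{energy estimator} for $H$ is an isometry $V$ into a larger finite-dimensional space, together with a Hermitian operator $A$ on that space, such that
\begin{equation}
H=V^\dagger AV,\qquad \|A\|\le\lambda .
\end{equation}
Measuring $A$ on $V\psi$ has mean $\bra\psi H\ket\psi$. We write $\Pi=VV^\dagger$, $\Pi^\perp=1-\Pi$ and
\begin{equation}
B=\Pi^\perp AV,\qquad\text{so that}\qquad AV=VH+B .
\end{equation}
If $\psi$ is a normalized eigenstate of $H$, then $\|B\psi\|$ is the standard deviation of one shot.

A \emph{query} is a unitary $\sum_c\ket c\bra c\otimes e^{if_c(A)}$, where $c$ labels a control register and the $f_c$ are real functions of our choice. When $A$ is diagonal in a known basis, a query computes the eigenvalue, applies a phase, and uncomputes. We also have controlled circuits, with their inverses, for $V$ and for an initial state $\phi$. Our algorithms use the circuit for $V$ a constant number of times per query. We assume $\|\Gamma\phi\|^2\ge\chi$ for a known $\chi$, where $\Gamma$ projects onto the ground space.

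The standard deviation on the ground space, and at energies within about $\epsilon$ of it, are
\begin{equation}
\sigma_0=\|B\Gamma\|,\qquad
\sigma(\epsilon)=\big\|B\,[1+(H-E_0)/\epsilon]^{-1/2}\big\| .
\end{equation}
Always $\sigma_0\le\sigma(\epsilon)\le\|B\|\le\lambda$. If the spectral gap is $\Delta$, then $\sigma(\epsilon)\le\sigma_0+\|B\|\sqrt{\epsilon/\Delta}$. We use three kinds of estimator.

\emph{Block encodings.} A self-inverse block encoding $U$ of $H/\lambda$ gives $A=\lambda U$ and $B^\dagger B=\lambda^2-H^2$. For a sum of squares $H=F^\dagger F$, let $V$ apply a block encoding of $F/\sqrt\lambda$, and let $A$ be $\lambda$ times the projector onto its success flag. Then $B^\dagger B\preceq\lambda H$, so $\sigma(\epsilon)^2\le\lambda\max(E_0,\epsilon)$.

\emph{Fragments.} Let $H=\sum_{j=1}^LH_j$. Choose weights $w_j>0$ with sum $1$, and real centers $a_j$ with sum $a$. Set
\begin{equation}\label{eq:frag}
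V\psi=\sum_j\sqrt{w_j}\,\ket j\psi,\qquad
A=a+\sum_j\ket j\bra j\otimes\frac{H_j-a_j}{w_j}.
\end{equation}
A query applies a function of each $H_j$, in superposition over $j$. For a non-degenerate ground state $\psi_0$,
\begin{equation}\label{eq:fragvar}
\sigma_0^2\le\|(A-a)V\psi_0\|^2=\sum_j\|(H_j-a_j)\psi_0\|^2/w_j .
\end{equation}
The infimum of the right side is $(\sum_j\sd H_j)^2$, where $\sd H_j$ is the standard deviation of $H_j$ in $\psi_0$. This is the familiar shot count of variational algorithms~\cite{Wecker,Crawford}.

\emph{Random Pauli bases}~\cite{HKP}. Attach a qutrit with basis $\{\ket x,\ket y,\ket z\}$ to each qubit, and let $V$ prepare every qutrit in the uniform superposition. To form $A$, replace each Pauli matrix $P_i^\alpha$ in $H$ by
\begin{equation}\label{eq:shadow}
S_i^\alpha=3\,\ket\alpha\bra\alpha_i\otimes P_i^\alpha .
\end{equation}
All the $S_i^\alpha$ commute, and $V^\dagger AV=H$.

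Next we define the walk. Let $C(x)=(1+ix)/(1-ix)=e^{2i\arctan x}$ be the Cayley transform. For a step size $\tau>0$ and a reference energy $E$, put
\begin{equation}
X=\tau(A-E),\qquad h=\tau(H-E),\qquad h_0=\tau(E_0-E),\qquad b=\tau B,\qquad d=\Pi^\perp X\Pi^\perp,
\end{equation}
and define the one-query unitary
\begin{equation}
W=(2\Pi-1)\,C(X).
\end{equation}
Since $W(1-iX)=(2\Pi-1)(1+iX)$, separating the $\Pi$ and $\Pi^\perp$ components gives, for every vector $y$ and real $u$,
\begin{equation}\label{eq:key}
[W-C(u)](1-iX)y=\frac{2}{1-iu}\Big[i\,\Pi(X-u)y-\Pi^\perp(1+uX)y\Big].
\end{equation}

Finally, we describe the tQPE circuit. It prepares a taper $\sum_{k=-Q}^Qf_k\ket k$, applies $W^k$ controlled on $k$, and measures in the Fourier basis with a random phase offset~\cite{Patel,LuLin}. Let $\Lambda(c)$ be the largest fraction of $L^2$ mass that a function with Fourier transform supported in $[-\Omega,\Omega]$ can have in an interval of length $2c/\Omega$. The function $\Lambda$ increases continuously and strictly from $0$ to $1$~\cite{Slepian}, and $1-\Lambda(c)\sim4\sqrt{\pi c}\,e^{-2c}$~\cite{Fuchs}. We define $c_\delta$ by
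\begin{equation}
\Lambda(c_\delta)=1-\delta,\qquad\text{so that}\qquad c_\delta\sim\tfrac12\ln(1/\delta)\quad(\delta\to0).
\end{equation}
The circuit uses $Q$ queries. With the DPSS taper it returns an eigenphase to within $\beta$ with probability at least $\Lambda(Q\beta)$. Appendix~\ref{app:upper} verifies both facts.

\section{Results}

First, we show that the walk has no Trotter error.

\begin{theorem}\label{thm:exact}
The following hold for every $\tau>0$ and every $E$.

(a) The fixed vectors of $W$ are exactly the vectors $V\psi-ib\psi$ with $H\psi=E\psi$.

(b) Let $e^{i\theta}$ be an eigenvalue of $W$ with $|\tan(\theta/2)|\,\|X\|<1$. Then $E+\tau^{-1}\tan(\theta/2)$ lies between $E$ and $\bra\psi H\ket\psi$ for some unit vector $\psi$. In particular, it is at least $E_0$ if $E\ge E_0$.
\end{theorem}

\begin{proof}
Put $u=\tan(\theta/2)$ and write the eigenvector as $(1-iX)y$, with $y=V\psi+y_1$ and $\Pi y_1=0$. By Eq.~\eqref{eq:key}, the eigenvalue equation is equivalent to
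\[
h\psi+b^\dagger y_1=u\psi,\qquad (1+ud)y_1=-ub\psi .
\]
At $u=0$ this says $y_1=0$ and $h\psi=0$, which is (a). In (b), the operator $1+ud$ is positive definite. Hence $\psi\ne0$ and
\[
h\psi=u\big[1+b^\dagger(1+ud)^{-1}b\big]\psi .
\]
The bracket is at least the identity. Normalizing $\psi$ and taking the inner product with it shows that $u$ lies between $0$ and $\bra\psi h\ket\psi$.
\end{proof}

Part (b) excludes the non-physical estimates seen in Ref.~\cite{PE}. Take $E\ge E_0$ and any initial state. Keep a reading $\hat\theta$ only if the interval $[\hat\theta-\beta,\hat\theta+\beta]$ lies in the window of (b). Then a kept reading violates $E+\tau^{-1}\tan((\hat\theta+\beta)/2)\ge E_0$ with total probability at most the taper leakage $1-\Lambda(Q\beta)$.

Part (a) gives the counterpart of the steady-state sampling rate. At $E=E_0$, with a non-degenerate ground state, $V\phi$ has weight exactly $\|\Gamma\phi\|^2/(1+\tau^2\sigma_0^2)$ on phase zero, whatever the step size. Appendix~\ref{app:upper} shows that for nearby $E$ this phase moves to
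\begin{equation}
\theta\approx\frac{2\tau}{1+\tau^2\sigma_0^2}\,(E_0-E).
\end{equation}
The slope is largest at $\tau=1/\sigma_0$. One query then does the work of exact evolution for time $1/\sigma_0$.

Next, we treat imperfect initial states, allowing degenerate and gapless spectra.

\begin{theorem}\label{thm:gapless}
Let $0<\epsilon<\lambda$ and $0<\delta<1$, and let $s\ge\sigma(\epsilon)$ be known. Put $\nu=\lceil\log_{3/2}(\lambda/\epsilon)\rceil$. Then $E_0$ can be estimated to within $\epsilon$, with probability at least $1-\delta$, using
\begin{equation}
O\!\left(\frac1{\sqrt\chi}\Big(\frac s\epsilon+\nu\log2\nu\Big)\log\frac2\delta\right)
\end{equation}
queries and $O(\chi^{-1/2}\nu\log(2\nu/\delta))$ preparations of $\phi$. For $\epsilon\le s/3$ and $\delta=1/3$, the worst case requires $\Omega(s/(\epsilon\sqrt\chi))$ queries.
\end{theorem}

The algorithm couples the walk to a counter, so that a fixed vector exists whenever $E_0$ lies somewhat below $E$. It is analyzed in Appendices~\ref{app:test} and~\ref{app:gapless}. Taking $s=\lambda$ recovers the optimal bound of Ref.~\cite{JW}, and the sum-of-squares estimator recovers the spectral amplification scaling of Ref.~\cite{King}. In general $\lambda$ enters only through the logarithm $\nu$.

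We now determine the exact cost of high precision.

\begin{theorem}\label{thm:sharp}
Fix $\delta\in(0,1)$ and let $\epsilon\to0$.

(a) Fix $\lambda,\Delta,\chi,s>0$. Suppose that the ground state is non-degenerate, the gap is at least $\Delta$, and $\sigma_0\le s$. Then tQPE on $W$ estimates $E_0$ to within $\epsilon$, with probability at least $1-\delta$, using $(c_\delta+o(1))\,s/\epsilon$ queries including all preprocessing.

(b) Let $(A,V)$ be any estimator with a non-degenerate ground state $\psi_0$ and $\sigma_0>0$. There is a Hermitian $G$ with $\|G\|=1$ for which the following holds. Any algorithm that achieves precision $\epsilon$ and confidence $1-\delta$ on all the estimators $(e^{i\vartheta G}Ae^{-i\vartheta G},V)$ with $|\vartheta|\le\epsilon^{2/3}$ needs $(c_\delta-o(1))\,\sigma_0/\epsilon$ queries. This is so even if it is given $A$, $V$, $G$ and $\psi_0$ explicitly.

(c) Let $H=\sum_{j=1}^LH_j$, with $L$ and a bound on the $\|H_j\|$ fixed, and allow queries to functions of the fragments. Then (a) and (b) hold with $\sigma_0$ replaced by $\sum_j\sd H_j$, where in (b) each fragment is conjugated separately.
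\end{theorem}

The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}. The gap and $\sigma_0$ change by $o(1)$ over the family in (b), and $\psi_0$ keeps overlap $1-o(1)$, so the two bounds match. The norm, the gap and the overlap affect only lower-order terms. The optimality of prolate tapers for estimating the phase of a given unitary is known~\cite{Imai,Patel}. Theorem~\ref{thm:sharp} also optimizes over the unitary, and over all adaptive circuits built from the fragments.

Lastly, we apply Theorem~\ref{thm:gapless} to the Heisenberg spin glass of Ref.~\cite{PE},
\begin{equation}\label{eq:glass}
H=\sum_{i<j}\ \sum_{\alpha\in\{x,y,z\}}J^\alpha_{ij}P_i^\alpha P_j^\alpha,\qquad J^\alpha_{ij}=\pm1 .
\end{equation}
We regard each $J^\alpha$ as a symmetric $n\times n$ matrix with zero diagonal.

\begin{corollary}\label{cor:glass}
Use the random Pauli basis estimator.

(a) If $H$ is $k$-local, and the absolute values of the Pauli coefficients touching any one qubit sum to at most $g$, then $\|B\|\le3^kg\sqrt n$.

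(b) For Eq.~\eqref{eq:glass}, $\|B\|\le9\sqrt n\,\max_\alpha\|J^\alpha\|$. For independent uniform signs, with probability tending to $1$ over the couplings, $E_0$ can be estimated to any precision $\epsilon\le1$ using $O(n\log(2/\delta)/(\epsilon\sqrt\chi))$ queries of $\tilde O(n^2)$ gates each.
\end{corollary}

\begin{proof}
We use an operator form of the Efron--Stein argument~\cite{ES}. Let $\Pi_i$ project qutrit $i$ onto the uniform superposition, and let $A_i$ be the sum of the terms of $A$ that touch site $i$. Then $\Pi^\perp\preceq\sum_i(1-\Pi_i)$ and $(1-\Pi_i)AV=(1-\Pi_i)A_iV$. Therefore
\[
B^\dagger B\preceq V^\dagger\Big(\sum_iA_i^2\Big)V .
\]
Part (a) follows from $\|A_i\|\le3^kg$. For (b), the $S_i^\alpha$ commute, $S_i^\alpha S_i^{\alpha'}=0$ for $\alpha\neq\alpha'$, and $\sum_\alpha(S_i^\alpha)^2=9$. Hence
\[
\sum_iA_i^2=\sum_{i,\alpha}(S_i^\alpha)^2\Big(\sum_jJ^\alpha_{ij}S_j^\alpha\Big)^2
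\preceq9\sum_\alpha\|J^\alpha\|^2\sum_j(S_j^\alpha)^2\preceq81\,n\max_\alpha\|J^\alpha\|^2 .
\]
For random signs, $\|J^\alpha\|=(2+o(1))\sqrt n$ with probability tending to $1$~\cite{FK}. Apply Theorem~\ref{thm:gapless} with $s=O(n)$ and $\lambda=9\binom n2$. Single-qubit basis changes controlled by the qutrits diagonalize $A$. Its eigenvalue is an integer of size $O(n^2)$, which can be computed with $\tilde O(n^2)$ gates, and the phase is read from a table with $O(n^2)$ entries. Here $\tilde O$ hides logarithms of $n$ and of the total number of queries.
\end{proof}

Table~\ref{tab:compare} compares the costs. Every sign pattern has $\|H\|\ge\max_{z\in\{\pm1\}^n}|\sum_{i<j}J^z_{ij}z_iz_j|=\Omega(n^{3/2})$~\cite{Erdos}. The scale $s=O(n)$ is therefore smaller than the normalization of \emph{any} block encoding of $H$, by a factor of order $\sqrt n$ or more. The gain over the product formula bound is polynomial at each fixed order, and subpolynomial if the order is allowed to grow.

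\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & Steps & Trotter error\\ \hline
tQPE with order-$p$ Trotterization~\cite{PE}, bounded as in Ref.~\cite{Childs} & $O(n^{1+2/p}\epsilon^{-1-1/p})$ & yes\\
Pauli qubitization~\cite{LowChuang,JW} & $O(n^2/\epsilon)$ & no\\
Qubitization, given a block encoding of normalization $O(\|H\|)$ & $O(n^{3/2}/\epsilon)$ & no\\
Corollary~\ref{cor:glass} & $O(n/\epsilon)$ & no
\end{tabular}
\end{ruledtabular}
\caption{\textbf{Upper bounds for the random Heisenberg spin glass, at constant overlap and confidence.} A step costs $\tilde O(n^2)$ gates in the first, second and last rows.}
\label{tab:compare}
\end{table}

\section{Conclusion}

We have shown that minimum eigenvalue computation can use the same fragments as a product formula without incurring Trotter error. Its cost is the standard deviation of an energy measurement divided by the precision, and the DPSS taper attains the optimal constant. Methods that reduce the variance of energy measurements thus also reduce the query cost of phase estimation.

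The results have three limitations. First, a query needs ancilla qubits and arithmetic that a Trotter step does not, and we have made no numerical resource estimates. Second, Theorem~\ref{thm:sharp} is asymptotic, and its lower-order terms depend on the norm, gap and overlap. Third, the lower bound concerns black-box access, and its perturbations need not preserve locality. On geometrically local Hamiltonians, lattice-specific simulation~\cite{HHKL} scales better in $n$ than Corollary~\ref{cor:glass}(a).

Two directions for future work are to combine variance scaling with geometric locality, and to evaluate $\sum_j\sd H_j$ against the best sum-of-squares normalizations for molecular Hamiltonians.

\appendix

\section{Testing for a Fixed Vector}\label{app:test}

The following lemma is a form of the witness-based test used for span programs and transducers~\cite{Lee,BJY}. We prove it in the form that we need.

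\begin{lemma}\label{lem:test}
Let $U$ be unitary, $\xi$ a unit vector, $0<\eta\le1$, and $M$ a positive integer. Suppose that one of the following holds.

(L) $U\Psi=\Psi$ for a unit vector $\Psi$ with $|\langle\Psi|\xi\rangle|^2\ge\eta$.

(H) $\xi=(U-1)\omega$ for a vector with $\|\omega\|\le M$.

\noindent The cases can be distinguished with bounded error using $O(M/\sqrt\eta)$ controlled calls to $U^{\pm1}$ and $O(1/\sqrt\eta)$ controlled calls to the preparation of $\xi$ and its inverse.
\end{lemma}

\begin{proof}
We first shorten $\omega$. Let $\ket e=M^{-1/2}\sum_{t<M}\ket t$ and $P=\ket e\bra e\otimes1$, and put
\[
U'=\ket e\bra e\otimes U^M-(1-P),\qquad \xi'=M^{-1/2}\sum_{t<M}\ket t\,U^t\xi .
\]
Each costs $O(M)$ calls to $U$. In case (L), $\Psi'=\ket e\Psi$ is fixed by $U'$ and $\langle\Psi'|\xi'\rangle=\langle\Psi|\xi\rangle$. In case (H), telescoping gives $P\xi'=\ket e(U^M-1)\omega/M$. Hence $\xi'=(U'-1)\omega'$, where
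\[
\omega'=\ket e\,\omega/M-\tfrac12(1-P)\xi',\qquad\|\omega'\|^2\le5/4 .
\]

Now work with triples $(a,x,y)$ of one scalar and two vectors. Let $o=(1,0,0)$, and define the subspaces
\[
\mathcal A=\{(a,x,U'x)\},\qquad\mathcal B=\{(a,x,x):\sqrt\eta\,a=\langle\xi'|x\rangle\}.
\]
The reflection $R_{\mathcal A}$ about $\mathcal A$ maps $(a,x,y)$ to $(a,U'^\dagger y,U'x)$. The reflection $R_{\mathcal B}$ swaps $x$ and $y$ and flips the sign of the direction $(\sqrt\eta,-\xi'/2,-\xi'/2)$. So $R=R_{\mathcal A}R_{\mathcal B}$ costs $O(M)$ calls to $U^{\pm1}$ and $O(1)$ preparations. Run untapered phase estimation of $R$ on $o$ with $N=\lceil8/\sqrt\eta\rceil$ grid points. The outcome zero has probability $\|N^{-1}\sum_{t<N}R^to\|^2$.

In case (L), take $x=\sqrt\eta\,\Psi'/\langle\xi'|\Psi'\rangle$, so that $\|x\|\le1$. The vector $(1,x,x)$ lies in $\mathcal A\cap\mathcal B$ and is fixed by $R$. Its squared norm is at most $3$, so the probability is at least $1/3$.

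In case (H), take $v=(1,\omega'/\sqrt\eta,-U'\omega'/\sqrt\eta)$, so that $\|v\|^2\le4/\eta$. It is orthogonal to $\mathcal B$, and its projection onto $\mathcal A$ is $o$. Thus $(1-R)v=2o$, and by telescoping the probability is at most $\|v\|^2/N^2\le1/16$. A constant number of repetitions separates the cases.
\end{proof}

\section{Proof of the Upper Bound in Theorem~\ref{thm:gapless}}\label{app:gapless}

Suppose we know that $E_0\in[E-r/2,E+r/2]$, where $r\ge\epsilon$. We construct a test that distinguishes (L) $E_0\le E-r/6$ from (H) $E_0\ge E+r/6$. Set
\[
\tau=1/\max\big(s\sqrt{r/\epsilon},\,r\big),\qquad\rho=\tau r\le1 .
\]
Since $B^\dagger B\preceq s^2[1+(H-E_0)/\epsilon]\preceq(s^2r/\epsilon)[1+(H-E_0)/r]$, we have
\begin{equation}\label{eq:bb}
b^\dagger b\preceq1+(h-h_0)/\rho .
\end{equation}

\emph{The counter.} We use the edge mode of a Su--Schrieffer--Heeger chain~\cite{SSH}. Half-line counters play a similar role in Refs.~\cite{BJ,JW}. On the sites $0,1,2,\dots$ define
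\[
K_1=\sum_{t\ge0}\big(\ket{2t}\bra{2t+1}+\mathrm{h.c.}\big),\qquad
K_2=\sum_{t\ge0}\big(\ket{2t+1}\bra{2t+2}+\mathrm{h.c.}\big).
\]
Then $K_1^2=1$ and $\|K_2\|=1$. Put $\hat X=K_1\otimes(1+X)$, $\hat h=K_1\otimes(1+h)$, $\hat b=K_1\otimes b$, and
\[
\hat W=\big[C(-K_2)\otimes\Pi-1\otimes\Pi^\perp\big]\,C(\hat X).
\]
After a Hadamard gate on the last bit of the counter, $C(\hat X)$ is a single query. The unitary $C(-K_2)$ fixes $\ket0$ and equals $-iK_2$ on the other sites.

For $z$ in the counter and system space, define $\omega_z=(1-i\hat X)Vz=V(1-i\hat h)z-i\hat bz$. Then $\hat W\omega_z=V\,C(-K_2)(1+i\hat h)z-i\hat bz$. Subtracting $\omega_z$ gives
\begin{equation}\label{eq:chain}
(\hat W-1)\,\omega_z=2i\,V(1+iK_2)^{-1}Dz,\qquad D=\hat h-K_2 .
\end{equation}
Also,
\begin{equation}\label{eq:norm}
\|\omega_z\|^2=\|z\|^2+\|(1+h)z\|^2+\|bz\|^2 .
\end{equation}
We apply Lemma~\ref{lem:test} to $U=\hat W$ and $\xi=\ket\zeta V\phi$, where $\ket\zeta=T^{-1/2}\sum_{t<T}\ket{2t}$ and $T=\lceil1/\rho\rceil$.

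\emph{Case (L).} Here $q=1+h_0\in[1-\rho/2,1-\rho/6]$. Let $\psi_0=\Gamma\phi/\|\Gamma\phi\|$ and $z=\sum_{t\ge0}q^t\ket{2t}\psi_0$. Then $Dz=0$, so $\omega_z$ is fixed by Eq.~\eqref{eq:chain}. Equations~\eqref{eq:bb} and~\eqref{eq:norm} give $\|\omega_z\|^2\le3/(1-q^2)\le18/\rho$. The operator $\hat X$ maps even sites to odd sites, and $q^t\ge1-t\rho/2\ge1/2$ for $t<T$. Hence
\[
\langle\xi|\omega_z\rangle=\|\Gamma\phi\|\,T^{-1/2}\sum_{t<T}q^t\ge\tfrac12\sqrt{\chi/\rho}\,.
\]
So we may take $\eta=\chi/72$.

\emph{Case (H).} Here $h\succeq\rho/6$. On an eigenspace $h=x$, the self-adjoint operator $D=(1+x)K_1-K_2$ satisfies $\|Dz\|\ge x\|z\|$. It is therefore invertible, with $\|D^{-1}\|\le1/x$. Take $z=(2i)^{-1}D^{-1}(1+iK_2)\ket\zeta\phi$. Then $(\hat W-1)\omega_z=\xi$ by Eq.~\eqref{eq:chain}. Using $\|1+iK_2\|=\sqrt2$, $h_0>0$, and Eqs.~\eqref{eq:bb} and~\eqref{eq:norm},
\[
\|\omega_z\|^2\le\bra z\,2+(1+h)^2+h/\rho\,\ket z
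\le\max_{x\ge\rho/6}\frac{3+2x+x^2+x/\rho}{2x^2}\le\frac{64}{\rho^2}.
\]
So we may take $M=\lceil8/\rho\rceil$.

The test thus uses $O(\chi^{-1/2}\max(s/\sqrt{\epsilon r},1))$ queries and $O(\chi^{-1/2})$ preparations of $\phi$. Each call to $\hat W^{\pm1}$ moves the counter by at most two sites. Truncating the chain beyond the reach of the circuit therefore changes nothing, and leaves a counter with logarithmically many qubits.

\emph{The search.} Start from $[-\lambda,\lambda]$. After the answer (L), discard the top third of the interval, and after (H) discard the bottom third. If $E_0$ is in the middle third, either answer is safe. After $\nu$ rounds the length is at most $2\epsilon$, and we output the midpoint.

Number the rounds $j=1,\dots,\nu$ backwards from the last, so that $r_j>2\epsilon(3/2)^{j-1}$. Reduce the error of round $j$ to $\delta/(2j^2)$ by majority vote. The total error is below $\delta$, and the number of queries is of order
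\[
\frac1{\sqrt\chi}\sum_{j=1}^\nu\Big[\frac s\epsilon\Big(\frac23\Big)^{j/2}+1\Big]\log\frac{2j}\delta .
\]
This gives the stated bound. The preparations of $\phi$ are counted by the same sum without the term in $s$. \qed

\section{Proof of the Upper Bounds in Theorem~\ref{thm:sharp}}\label{app:upper}

\emph{The taper.} Controlled $W^k$ for $|k|\le Q$ takes $Q$ queries, by the device of Ref.~\cite{Babbush}. In round $t=1,\dots,Q$, apply $2\Pi-1$ if $k\le-t$, then $C(X)^{\operatorname{sgn}k}$ if $|k|\ge t$, then $2\Pi-1$ if $k\ge t$.

With a uniformly random phase offset, the error $x$ of the reading has density $|\sum_kf_ke^{ikx}|^2/2\pi$. The DPSS maximizes the mass of this density on $[-\beta,\beta]$, for $\beta\le\pi$. To bound that mass, take $F$ supported on $[-Q,Q]$ whose Fourier transform $\hat F$ has the fraction $\Lambda(Q\beta)$ of its $L^2$ mass in $[-\beta,\beta]$. By the Cauchy--Schwarz inequality,
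\[
\int_{-1/2}^{1/2}\Big|\sum_{k=-Q}^QF(k+t)e^{ikx}\Big|^2dt\ge|\hat F(x)|^2,
\qquad\text{while}\qquad\int_{-1/2}^{1/2}\sum_{k=-Q}^Q|F(k+t)|^2dt=\|F\|^2 .
\]
So for some $t$ the taper $f_k\propto F(k+t)$ has mass at least $\Lambda(Q\beta)$, and the DPSS does at least as well.

\emph{Preprocessing for (a).} Implied constants below depend only on the fixed parameters. Set $\tau=1/s$. Any function of $A$ of modulus at most $1$ is the average of two unitary functions of $A$, and so is block encoded by one query. In particular, so is $H/\lambda$.

First, use Theorem~\ref{thm:gapless}, with the trivial bound $\sigma(\cdot)\le\lambda$, to find $E\in[-\lambda,\lambda]$ with $|E-E_0|\le\epsilon^{3/4}$. The threshold $E+\Delta/2$ is then at least $\Delta/4$ away from both $E_0$ and the first excited energy. Given such a threshold, Lin and Tong~\cite{LinTong} block encode $\Gamma$ to error $\gamma$ with $O((\lambda/\Delta)\log(1/\gamma))$ calls to a block encoding of $H/\lambda$. By repeated postselection, a copy of $\psi_0$ within trace distance $\epsilon^2$ costs $\mathrm{polylog}(1/\epsilon)$ queries.

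Second, run Hadamard tests on $O(\epsilon^{-2/3}\log(1/\epsilon))$ copies to estimate $\|(A-E)V\psi_0\|^2=\sigma_0^2+(E-E_0)^2$. This gives $v\in[0,s^2]$ with $|v-\sigma_0^2|=O(\epsilon^{1/3})$.

Third, prepare the unit vector $\Psi_0\propto(1-iX)V\psi_0$ by postselection. Each attempt succeeds with probability at least $1/(1+4\tau^2\lambda^2)$. The three steps use $o(1/\epsilon)$ queries in total, and contribute $O(\epsilon)$ to the failure probability.

\emph{The phase.} Define
\[
u=\frac{h_0}{1+\tau^2\sigma_0^2},\qquad
\psi_1=u\,(h-h_0)^{-1}(1-\Gamma)\,b^\dagger b\,\psi_0,\qquad
y=V(\psi_0+\psi_1)-ub\psi_0 ,
\]
where the inverse is taken on the excited states. Both $u$ and $\|\psi_1\|$ are $O(\epsilon^{3/4})$. Since $\Gamma b^\dagger b\psi_0=\tau^2\sigma_0^2\psi_0$, direct substitution gives
\[
V^\dagger(X-u)y=(h_0-u)\psi_1,\qquad\Pi^\perp(1+uX)y=ub\psi_1-u^2db\psi_0 .
\]
Both are $O(\epsilon^{3/2})$. By Eq.~\eqref{eq:key}, $(1-iX)y$ satisfies the eigenvalue equation of $W$ with phase $\theta=2\arctan u$ up to a residual of that size. It is also within $O(\epsilon^{3/4})$ of $(1-iX)V\psi_0$, whose norm is at least $1$. Hence
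\[
\|W^k\Psi_0-e^{ik\theta}\Psi_0\|=O(\epsilon^{1/2})\qquad\text{for }|k|\le Q=O(1/\epsilon).
\]
So tQPE on $\Psi_0$ returns $\hat\theta$ within $\beta$ of $\theta$ with probability at least $\Lambda(Q\beta)-O(\epsilon^{1/2})$. We output
\[
\hat E=E+\frac{1+\tau^2v}{2\tau}\,\hat\theta .
\]
The factor multiplying $\hat\theta$ is at most $s$, and $E_0=E+(1+\tau^2\sigma_0^2)u/\tau$. On success, therefore, $|\hat E-E_0|\le s\beta+O(\epsilon^{13/12})$. Choose $\beta=(1-\epsilon^{1/24})\epsilon/s$, and choose the least $Q$ with $\Lambda(Q\beta)\ge1-\delta+\epsilon^{1/4}$. For small $\epsilon$ the error is at most $\epsilon$ and the confidence is at least $1-\delta$. Since $Q=(c_\delta+o(1))s/\epsilon$, this proves (a).

\emph{Fragments.} Suppose $\sum_j\sd H_j\le s$, and fix $\kappa>0$. Prepare ground states as above, using Eq.~\eqref{eq:frag} with uniform weights and an energy estimate of precision $\Delta/4$. Estimate the first two moments of each $H_j$ to a small constant accuracy. With $\mathrm{polylog}(1/\epsilon)$ queries and failure probability $O(\epsilon)$, this gives $a_j$ and $s_j$ such that
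\[
\max\big(\|(H_j-a_j)\psi_0\|,\ \kappa s/2L\big)\le s_j\le\sd H_j+\kappa s/L .
\]
Take $w_j=s_j/\sum_ks_k$. Then $\sigma_0\le(1+\kappa)s$ by Eq.~\eqref{eq:fragvar}, and $\|A\|$ is bounded independently of $\epsilon$. Run the algorithm of (a), whose margin $\epsilon^{1/4}$ absorbs the extra failure probability. Letting $\kappa\to0$ slowly proves the upper bound in (c). \qed

\section{Proofs of the Lower Bounds}\label{app:lower}

\emph{Theorem~\ref{thm:sharp}(b).} We combine the polynomial method~\cite{Beals} with a band-limited prior, as in Ref.~\cite{Gorecki}. The vectors $e_0=V\psi_0$ and $e_1=B\psi_0/\sigma_0$ are orthonormal, and $\bra{e_1}A\ket{e_0}=\sigma_0$. Let
\[
G=i\big(\ket{e_1}\bra{e_0}-\ket{e_0}\bra{e_1}\big),\qquad\text{so that}\qquad e^{-i\vartheta G}e_0=\cos\vartheta\,e_0+\sin\vartheta\,e_1 .
\]
By non-degenerate perturbation theory, the minimum eigenvalue at parameter $\vartheta$ is $E_0+2\sigma_0\vartheta+O(\vartheta^2)$. For $|\vartheta|\le\epsilon^{2/3}$, a successful output $x$ therefore satisfies
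\[
|\vartheta-\vartheta_x|\le\beta,\qquad\text{where}\qquad\vartheta_x=\frac{x-E_0}{2\sigma_0},\qquad\beta=\frac{\epsilon+O(\epsilon^{4/3})}{2\sigma_0}.
\]
Rounding to multiples of $\epsilon^2$ lets us assume that the outputs are discrete.

The eigenvalues of $G$ lie in $\{0,\pm1\}$, so each query is a trigonometric polynomial in $\vartheta$ of degree at most $2$. Defer all measurements of a $Q$-query algorithm. The component $\Phi_x(\vartheta)$ of its final state with output $x$ has degree at most $2Q$, and $\sum_x\|\Phi_x(\vartheta)\|^2=1$ for all real $\vartheta$.

Let $\Omega=\epsilon^{-5/6}$ and $g(\vartheta)=\sin(\Omega\vartheta)/(\sqrt{\pi\Omega}\,\vartheta)$. This function has unit $L^2$ norm, and mass at most $\epsilon^{1/6}$ outside $|\vartheta|\le\epsilon^{2/3}$. Each coordinate of $g\Phi_x$ is band-limited to $[-2Q-\Omega,2Q+\Omega]$. By the definition of $\Lambda$,
\[
(1-\delta)(1-\epsilon^{1/6})\le\sum_x\int_{|\vartheta-\vartheta_x|\le\beta}\|g\Phi_x\|^2\,d\vartheta
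\le\Lambda\big((2Q+\Omega)\beta\big)\sum_x\int_{\mathbb R}\|g\Phi_x\|^2\,d\vartheta=\Lambda\big((2Q+\Omega)\beta\big).
\]
Since $\Omega\beta\to0$, we obtain $2Q\beta\ge c_\delta-o(1)$. This is the claim.

\emph{Theorem~\ref{thm:sharp}(c).} Build $G_j$ in the same way from $\psi_0$ and $(H_j-\bra{\psi_0}H_j\ket{\psi_0})\psi_0/\sd H_j$, taking $G_j=0$ if $\sd H_j=0$. Replace each $H_j$ by $e^{i\vartheta G_j}H_je^{-i\vartheta G_j}$. The minimum eigenvalue becomes $E_0+2\vartheta\sum_j\sd H_j+O(\vartheta^2)$. A query, even in superposition over $j$, still has degree at most $2$. The rest of the proof is unchanged.

\emph{Theorem~\ref{thm:gapless}.} We adapt the search instances of Ref.~\cite{MdW}. Let the system have dimension $N=\lfloor1/\chi\rfloor$, let $\phi$ be the uniform superposition, and let $V$ append one qubit in the state $\ket0$. Take
\[
A=s\sum_{j=1}^N\ket j\bra j\otimes(\cos\vartheta_j\,P^x-\sin\vartheta_j\,P^z).
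\]
Then $H=\operatorname{diag}(-s\sin\vartheta_j)$ and $\sigma(\epsilon)\le s$. Suppose that either all $\vartheta_j$ vanish, or exactly one equals $\arcsin(3\epsilon/s)$. The overlap is at least $\chi$ in both cases, and an estimate of $E_0$ distinguishes them. Changing $\vartheta_j$ alters a query only in block $j$, by $O(\epsilon/s)$ in norm. By the hybrid argument~\cite{BBBV}, the final state after $Q$ queries moves by $O(Q\epsilon/(s\sqrt N))$ on average over $j$. Hence $Q=\Omega(s/(\epsilon\sqrt\chi))$. \qed

\end{document}
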